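# On closed surfaces in 2-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed closed surface, $\Theta(n^{5/2})$ triangles are needed to force a triangulation of it in an $n$-vertex simplicial complex. If any closed surface is acceptable, the exponent has been known only to lie between $2$ and $5/2$. Janzer, Sudakov and Tomon showed that $n^{2+o(1)}$ triangles suffice when vertices of the surface may be identified. We prove that this is false for embedded surfaces: there are complexes with $\Omega(n^{7/3})$ triangles that contain no closed surface at all.

More generally, for $r\le cn^{2/3}$, a complex can have $\Omega(n^{7/3}/\sqrt r)$ triangles and contain no closed surface even if up to $r$ vertices may be identified at each point. The proof is a Tutte-type count of triangulations, uniform in the genus, carried out in a random complex in which the triangulations that dominate the count cannot occur.

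## 1 Introduction

Let $s(n)$ be the largest number of triangles in a $2$-dimensional simplicial complex on $n$ vertices that has no subcomplex homeomorphic to a closed surface. The surface may be orientable or not, and its genus is unrestricted. In dimension one, the corresponding problem is to maximize the number of edges in a forest. In dimension two, the cone over a complete graph shows that $s(n)\ge\binom{n-1}{2}$. A complex with more triangles than this has a nonzero $2$-cycle over $\mathbb F_2$, but such a cycle need not be a manifold.

The problem is well understood when a single surface is forbidden. Brown, Erdős and Sós [1] proved that the extremal number of the sphere is $\Theta(n^{5/2})$, so $s(n)=O(n^{5/2})$. Linial [7] asked about other surfaces. The same order of magnitude was established for every orientable surface by Kupavskii, Polyanskii, Tomon and Zakharov [6], and for every non-orientable surface by Sankar [11]. For general fixed complexes, see [5, 12]. However, the lower bound constructions in these results do not exclude surfaces whose genus is large in terms of $n$.

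Large genus does make a difference. Call a pure $2$-complex a *pinched surface* if each of its edges lies in exactly two triangles and its dual graph is connected. Here the dual graph joins two triangles when they share an edge. A pinched surface is obtained from a triangulated closed surface by identifying vertices, without identifying any edges. Janzer, Sudakov and Tomon [4] proved that $n^{2+o(1)}$ triangles already force such an immersion of a closed surface. Their theorem leaves open whether the identifications can be avoided, that is, whether
$$s(n)=n^{2+o(1)}.$$
To our knowledge, no lower bound on $s(n)$ with an exponent larger than $2$ was known.

We answer this question in the negative.

**Theorem 1.1.** *There is a constant $c>0$ such that $s(n)\ge c\,n^{7/3}$ for all sufficiently large $n$.*

The link of a vertex in a pinched surface is a disjoint union of cycles. Define the *multiplicity* of a pinched surface to be the largest number of cycles in one of its links. The triangulations of connected closed surfaces are exactly the pinched surfaces of multiplicity $1$. Theorem 1.1 is thus the case $r=1$ of the next statement.

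**Theorem 1.2.** *There is a constant $c>0$ with the following property. For all sufficiently large $n$ and every integer $1\le r\le c\,n^{2/3}$, there is a $2$-complex with $n$ vertices and at least $c\,n^{7/3}/\sqrt r$ triangles that contains no pinched surface of multiplicity at most $r$.*

In particular, the immersions provided by [4] must sometimes send $n^{2/3-o(1)}$ vertices to the same point.

Our first-moment count is similar to the one that Luria and Peled [8] used for triangulated disks in random complexes. They sum over triangulations of all shapes by means of Tutte's enumeration [13]. When a moment is dominated by an unwanted kind of triangulation, they restrict the family so as to remove it. Linial had earlier applied Tutte's enumeration to the extremal number of a fixed surface (see the account in [9]).

In our problem the unwanted triangulations are the very large ones, and they dominate the first moment. Since we are proving non-existence, we cannot just leave them out of the count. We instead change the random complex so that they are impossible, while the expected number of the others stays small.

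Theorem 1.1 does not determine the exponent of $s(n)$. We expect that the upper end of the previously known range is wrong as well.

**Conjecture 1.3.** *There is an $\varepsilon>0$ such that $s(n)=O(n^{5/2-\varepsilon})$.*

Section 2 explains why the usual random construction gives nothing here, introduces our model, and deduces Theorem 1.2 from two lemmas. These are proved in Section 3, and Section 4 collects some open questions.

## 2 Proof overview

We identify a pure $2$-complex with its set of triangles, and all complexes have labeled vertices. A pinched surface has an even number of triangles. We write this number as $2m$, so that there are $3m$ edges.

We first recall the argument for spheres. A triangulated sphere with $2m$ triangles has $m+2$ vertices. By Tutte's enumeration [13], at most $C^mN^{m+2}$ such spheres have all their vertices in $[N]=\{1,\dots,N\}$, where $C$ is an absolute constant. If each triangle is chosen independently with probability $p=(2CN)^{-1/2}$, the expected number of spheres is at most
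$$\sum_{m\ge1} C^mN^{m+2}p^{2m}=N^2 .$$
Removing one triangle from each sphere leaves $\Omega(N^{5/2})$ triangles in expectation.

Two things are needed in order to treat all surfaces at once.

**Counting in every genus.** The first is a replacement for Tutte's bound. The following lemma agrees with that bound, up to the base of the exponential, as long as $m=O(N)$. Throughout the paper, $A=1152$.

**Lemma 2.1.** *For all positive integers $N$ and $m$, the number of pinched surfaces with $2m$ triangles and with all vertices in $[N]$ is at most*
$$N\,\bigl(A(N+m)\bigr)^{m+1}.$$

In the binomial model, the resulting bound on the expected number of surfaces decays geometrically in $m$ as long as $A(N+m)p^2\le 1/2$. But $m$ can be of order $N^2$. To cover the entire range we would need $p=O(1/N)$, which gives only $O(N^2)$ triangles. The whole loss comes from surfaces with more than about $p^{-2}$ triangles.

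**Excluding large surfaces.** The second ingredient is a model in which large surfaces do not fit. A closed surface with many triangles and few vertices has long cycles as vertex links. We therefore arrange that every triangle has a vertex whose link in the ambient complex has only small components.

**Definition 2.2.** Let $X,Y,Z$ be disjoint sets of size $n$, and let $k,r$ be positive integers. Give every pair $(z,u)\in Z\times(X\cup Y)$ an independent uniformly random color $\chi(z,u)\in[k]$. A triple $xyz$ with $x\in X$, $y\in Y$ and $z\in Z$ is *eligible* if
$$\chi(z,x)=\chi(z,y).$$
The random complex $K(n,k,r)$ contains each eligible triple independently with probability $r^{-1/2}$, and has no other triangles. We say that $\chi$ is *balanced* if
$$|\{x\in X:\chi(z,x)=i\}|\le 2n/k\qquad\text{for all } z\in Z,\ i\in[k].$$

Defining triples through a random coloring of pairs is a classical device; see for instance Rödl [10]. The feature that matters here is easiest to see when $r=1$. The link of each $z\in Z$ is then a disjoint union of $k$ complete bipartite graphs, each with about $n/k$ vertices on a side. A closed surface can use only one of them.

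**Lemma 2.3.** *Let $K=K(n,k,r)$. Let $S$ be a pinched surface with vertices in $X\cup Y\cup Z$, with $2m$ triangles and multiplicity at most $r$.*

1. $\Pr[S\subseteq K]\le r^{-m}\,k^{\min\{rn,\,m/2\}-2m}$.
2. *If $\chi$ is balanced and $S\subseteq K$, then $m\le 2rn^2/k$.*
3. *The coloring $\chi$ fails to be balanced with probability at most $nk\,e^{-n/(3k)}$.*

The lemmas show where the exponent comes from. Take $r=1$, so that each triple in $X\times Y\times Z$ appears with probability $1/k$. Counting can only handle $m$ up to a small multiple of $k^2$, while item 2 excludes $m>2n^2/k$. These two ranges cover all values of $m$ when $k$ is a large multiple of $n^{2/3}$, and then $K$ has about $n^3/k=\Theta(n^{7/3})$ triangles. We must still pay for the correlations between triangles, which appear as the factor $k^{\min\{rn,m/2\}}$ in item 1. The same choice of $k$ turns out to suffice.

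*Proof of Theorem 1.2.* It is enough to construct the complex on $3n$ vertices, since we may add isolated vertices and decrease $c$. Set
$$k=\bigl\lceil (12An)^{2/3}\bigr\rceil,\qquad M=\bigl\lfloor 2rn^2/k\bigr\rfloor,\qquad K=K(n,k,r).$$
Let $T$ be the number of triangles of $K$. Let $B$ be the number of pinched surfaces in $K$ that have multiplicity at most $r$ and at most $2M$ triangles. Lemma 2.1 with $N=3n$ and item 1 of Lemma 2.3 give
$$\mathbb E[B]\le\sum_{m=1}^{M}3An(3n+m)\,a_m,\qquad\text{where}\quad a_m=\left(\frac{A(3n+m)}{r}\right)^{m}k^{\min\{rn,\,m/2\}-2m}. \tag{1}$$
We claim that $a_m\le 2^{-m}$ for every $m\le M$. There are two cases, and both use $k^{3/2}\ge 12An$.

1. *$m\le 2rn$.* Here $(3n+m)/r\le 5n$, and the exponent of $k$ in $a_m$ is $-3m/2$. Hence
$$a_m\le\left(\frac{5An}{k^{3/2}}\right)^m\le 2^{-m}.$$

2. *$2rn<m\le M$.* Here $3n+m\le 3m$, and the exponent of $k$ is $rn-2m=-2(m-2rn)-3rn$. Hence
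$$a_m\le\left(\frac{3Am}{rk^2}\right)^{m-2rn}\left(\frac{3Am}{rk^{3/2}}\right)^{2rn}.$$
The inequality $t\le e^{t-1}$, applied to $t=m/(2rn)$, gives $\bigl(m/(2rn)\bigr)^{2rn}\le e^{m-2rn}$. It follows that
$$a_m\le\left(\frac{3eAm}{rk^2}\right)^{m-2rn}\left(\frac{6An}{k^{3/2}}\right)^{2rn}.$$
The second base is at most $1/2$. So is the first, because $m\le 2rn^2/k$ implies
$$\frac{3eAm}{rk^2}\le\frac{6eAn^2}{k^3}\le\frac{6e}{144A}.$$

This proves the claim, and (1) yields
$$\mathbb E[B]\le 3An\sum_{m\ge1}(3n+m)2^{-m}=3An(3n+2)\le 15An^2 .$$

On the other hand,
$$\mathbb E[T]=\frac{n^3}{k\sqrt r}\ge\frac{n^{7/3}}{2(12A)^{2/3}\sqrt r}.$$
If $r\le cn^{2/3}$ and $c$ is a small enough constant, this is at least $32An^2$.

Let $\mathcal E$ be the event that $\chi$ is balanced. Since $n/k=\Theta(n^{1/3})$, item 3 of Lemma 2.3 shows that $n^3\Pr[\overline{\mathcal E}]\le1$ for large $n$. Using $T\le n^3$, we obtain
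$$\mathbb E\bigl[(T-B)\mathbf 1_{\mathcal E}\bigr]\ge\mathbb E[T]-1-15An^2\ge\tfrac12\,\mathbb E[T].$$
Thus there is an outcome in which $\chi$ is balanced and $T-B\ge\frac12\mathbb E[T]$.

Fix such an outcome. By item 2 of Lemma 2.3, every pinched surface of multiplicity at most $r$ in $K$ has at most $2M$ triangles, so $B$ counts all of them. Remove one triangle from each. The remaining complex contains no pinched surface of multiplicity at most $r$, and it has at least $\frac12\mathbb E[T]=\Omega(n^{7/3}/\sqrt r)$ triangles. $\square$

## 3 Proof of Lemmas 2.1 and 2.3

### 3.1 Few surfaces of each size

We cut a surface open into a polygon and count the possible labelings of its boundary. Call a sequence $v_0,v_1,\dots,v_{2\ell}=v_0$ in $[N]$ an *even closed walk* if consecutive terms are distinct and every unordered pair is traversed an even number of times.

Such walks are counted by moments of a random matrix. This is the correspondence behind the trace method [2], and its connection with gluings of polygons is familiar from the work of Harer and Zagier [3]. We bound the moments by the standard net argument (see [14, Chapter 4]).

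**Claim 3.1.** *For every $m\ge1$, the number of even closed walks of length $2m+2$ in $[N]$ is at most $N\bigl(72(N+m)\bigr)^{m+1}$.*

*Proof.* Let $W$ be a symmetric $N\times N$ matrix with zero diagonal and independent uniform signs above the diagonal. The product of the entries along a closed walk has expectation $1$ if the walk is even, and $0$ otherwise. The number that we want is therefore
$$\mathbb E\bigl[\operatorname{tr}W^{2m+2}\bigr]\le N\,\mathbb E\|W\|^{2m+2}, \tag{2}$$
where $\|\cdot\|$ is the operator norm.

Let $\mathcal N$ be a maximal set of unit vectors in $\mathbb R^N$ whose pairwise distances exceed $1/4$. The balls of radius $1/8$ around these vectors are disjoint and lie in a ball of radius $9/8$, so $|\mathcal N|\le 9^N$. Choose a unit vector $v$ with $|v^{\mathsf T}Wv|=\|W\|$, and then $u\in\mathcal N$ with $|u-v|\le1/4$. We have $|u^{\mathsf T}Wu-v^{\mathsf T}Wv|\le\|W\|/2$, and hence
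$$\|W\|\le2\max_{u\in\mathcal N}|u^{\mathsf T}Wu|.$$

For a fixed unit vector $u$, the quantity $u^{\mathsf T}Wu=\sum_{i<j}2u_iu_jW_{ij}$ is a linear combination of independent signs, with variance at most $2$. Expanding the power shows that its even moments do not decrease when the signs are replaced by standard Gaussians. So for every positive integer $h$,
$$\mathbb E\bigl[(u^{\mathsf T}Wu)^{2h}\bigr]\le 2^h\cdot1\cdot3\cdots(2h-1)\le(2h)^h,$$
where the last step is the inequality of arithmetic and geometric means.

Take $h=N+m$. Then
$$\mathbb E\|W\|^{2h}\le4^h\cdot9^N\cdot(2h)^h\le(72h)^h .$$
Since $m+1\le h$, Jensen's inequality gives $\mathbb E\|W\|^{2m+2}\le(72h)^{m+1}$. Substituting this in (2) proves the claim. $\square$

*Proof of Lemma 2.1.* Let $S$ be a pinched surface with $2m$ triangles and vertices in $[N]$, and choose a spanning tree of its dual graph. The tree corresponds to $2m-1$ of the $3m$ edges of $S$. Call the other $m+1$ edges *cut edges*.

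Take disjoint copies of the triangles of $S$ and glue them only along the edges that correspond to the tree. Adding the triangles one at a time along the tree shows that the result is a polygon $P$ with $2m+2$ sides, triangulated by diagonals. Each vertex of $P$ inherits a label in $[N]$. Every side of $P$ is a copy of a cut edge, and every cut edge gives exactly two sides. Consequently, if we choose a starting vertex and a direction, the labels around $P$ form an even closed walk of length $2m+2$.

This walk and the triangulation of the polygon together determine $S$, since they specify the labels of all its triangles. The number of triangulations of a $(2m+2)$-gon by diagonals is the Catalan number $\frac1{2m+1}\binom{4m}{2m}\le16^m$. By Claim 3.1, the number of possibilities for $S$ is at most
$$16^m\cdot N\bigl(72(N+m)\bigr)^{m+1}\le N\bigl(1152(N+m)\bigr)^{m+1}.\qquad\square$$

### 3.2 Surfaces in the colored model

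*Proof of Lemma 2.3.* For the first two items we may assume that every triangle of $S$ has one vertex in each of $X$, $Y$ and $Z$, since otherwise $S\subseteq K$ is impossible.

List all pairs $(z_1,C_1),\dots,(z_q,C_q)$ in which $z_j\in Z$ and $C_j$ is one of the cycles in the link of $z_j$ in $S$. Let $\ell_j$ be the length of $C_j$. Each triangle of $S$ contributes exactly one edge to exactly one pair on the list, so
$$\ell_1+\dots+\ell_q=2m. \tag{3}$$
Every $C_j$ alternates between $X$ and $Y$. Thus $\ell_j\ge4$, and (3) gives $q\le m/2$. The assumption on the multiplicity gives $q\le rn$.

Since $C_j$ is connected, the $\ell_j$ triangles that it forms with $z_j$ are all eligible if and only if $\chi(z_j,\cdot)$ is constant on the vertices of $C_j$. Denote this event by $E_j$.

1\. We have $\Pr[E_j]=k^{1-\ell_j}$. Distinct cycles in the same link are vertex-disjoint. The events $E_1,\dots,E_q$ therefore depend on the colors of disjoint sets of pairs, and so they are independent. By (3), all triangles of $S$ are eligible with probability $k^{q-2m}$. Given this, they all belong to $K$ with probability $r^{-m}$. The bound follows from $q\le\min\{rn,m/2\}$.

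2\. If $S\subseteq K$, then every $E_j$ occurs. If in addition $\chi$ is balanced, each $C_j$ has at most $2n/k$ vertices in $X$, so $\ell_j\le4n/k$. By (3),
$$2m\le rn\cdot\frac{4n}{k}.$$

3\. For fixed $z$ and $i$, the number of $x\in X$ with $\chi(z,x)=i$ is binomial with mean $n/k$. By Chernoff's inequality it exceeds twice its mean with probability at most $e^{-n/(3k)}$. There are $nk$ choices of $z$ and $i$. $\square$

**Remark 3.2.**

1. The multiplicity was used only at the vertices of $Z$. In the complex that we construct, every pinched surface has a vertex in $Z$ whose link consists of more than $r$ cycles.
2. The bound $q\le rn$ is what separates our problem from the one in [4]. A pinched surface of unrestricted multiplicity can use all $k$ color classes at each vertex of $Z$, and then nothing bounds its size below order $n^2$.

## 4 Discussion and open questions

- We now know that $cn^{7/3}\le s(n)\le Cn^{5/2}$. Is $7/3$ the true exponent? Our argument requires $k=\Omega(n^{2/3})$ for two separate reasons. For small surfaces in which the vertices of $Z$ have degree $4$, it needs $n/k^{3/2}$ to be small. For the largest surfaces that fit, it needs $n^2/k^3$ to be small. An improvement along these lines would have to overcome both.

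- A proof of Conjecture 1.3 must produce surfaces of superlinear genus. Indeed, a closed surface with at most $n$ vertices and Euler characteristic at least $2-g$ has $m\le n+g$. By Lemma 2.1, the binomial complex with $p^2=1/(2A(2n+g))$ contains $O(n^2)$ such surfaces in expectation. So for $g=o(n^2)$, all of them can be avoided with $\Omega(n^3/\sqrt{n+g})$ triangles. We do not even know whether $s(n)=o(n^{5/2})$.

- Fix $0<\alpha<1/2$. What is the least $r$ for which $n^{2+\alpha}$ triangles force a pinched surface of multiplicity at most $r$? Such an $r$ exists for large $n$ by [4]. For $\alpha<1/3$, Theorem 1.2 shows that it is $\Omega(n^{2/3-2\alpha})$.

- Our construction is random. Is there an explicit complex with $n^{2+\varepsilon}$ triangles and no closed surface, for some fixed $\varepsilon>0$?
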